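\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\dd}{{\textnormal d}}
\newcommand{\ii}{{\textnormal i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A short proof of the series representation for the density
of the supremum of a stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hubalek and Kuznetsov showed that for almost every index $\alpha$ the density of the
supremum of a strictly stable L\'evy process is the sum of an explicit, absolutely
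convergent double series. We give a short proof of their theorem, starting from Spitzer's
identity. We expand the Wiener--Hopf factor near the origin and invert the expansion term by
term on the real line. The proof uses no double gamma function, no continued fractions and
no asymptotics of trigonometric products.
\end{abstract}

\vskip 0.5cm
\noindent {\it Keywords}: stable processes, supremum, Wiener--Hopf factor, $q$-binomial
theorem, real inversion of the Laplace transform
\vskip 0.5cm
\noindent {\it 2020 Mathematics Subject Classification}: 60G52

\section{Introduction}

Consider a strictly stable L\'evy process $X$ with index $\alpha$ and positivity parameter
$\rho=\p(X_1>0)$, normalized so that
\[
-\ln \e\big[e^{\ii uX_1}\big]=|u|^{\alpha}
e^{\pi\ii\alpha(\frac12-\rho)\operatorname{sign}(u)},\qquad u\in\rr .
\]
Throughout, either $\alpha\in(0,1)$ and $\rho\in(0,1)$, or $\alpha\in(1,2)$ and
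$\rho\in[1-\alpha^{-1},\alpha^{-1}]$. We write $S_t=\sup_{0\le u\le t}X_u$. This variable
has the law of $t^{1/\alpha}S_1$, and our subject is the density $p(x)$ of $S_1$.

For irrational $\alpha$ and integers $m,n\ge0$ put
\begin{equation}\label{def_c}
c_{m,n}=(-1)^{m+n}
\prod_{j=1}^{m}\frac{\sin\left(\frac{\pi}{\alpha}(\alpha\rho+j-1)\right)}
{\sin\left(\frac{\pi j}{\alpha}\right)}
\prod_{j=1}^{n}\frac{\sin(\pi\alpha(\rho+j-1))}{\sin(\pi\alpha j)},
\end{equation}
and
\begin{equation}\label{def_ab}
a_{m,n}=\frac{c_{m,n}}{\Gamma\left(1-\rho-n-\frac m\alpha\right)\Gamma(\alpha\rho+m+\alpha n)},
\qquad
b_{m,n}=\frac{c_{m,n}}{\Gamma\left(1+n+\frac m\alpha\right)\Gamma(-m-\alpha n)},
\end{equation}
where $1/\Gamma$ vanishes at the poles of $\Gamma$. Kuznetsov \cite{Kuz2011} found that
$a_{m,n}$ and $b_{m,n}$ are the coefficients in the asymptotic expansions of $p(x)$ at zero
and at infinity, respectively. He also obtained convergent series for the classes of
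processes introduced by Doney \cite{Doney1987}. The spectrally one-sided cases had been
treated by Bingham \cite{Bingham1973} and by Bernyk, Dalang and Peskir \cite{Bernyk2008}.
Hubalek and Kuznetsov \cite[Theorem 2]{HubKuz2011} then proved that one of the two
expansions converges to $p(x)$ for all $x>0$, unless $\alpha$ is exponentially well
approximable by rationals. This is Theorem \ref{thm_main} below.

Their proof rests on the analysis of the Mellin transform of $S_1$ in \cite{Kuz2011}, where
the poles, residues and decay of this function are obtained with the double gamma function.
They shift the contour in the inverse Mellin transform. The remainder is controlled by
uniform estimates for ratios of gamma functions in the complex plane, and by a theorem of
Baxa and Schoi{\ss}engeier \cite{Baxa2002}, which gives the growth of a product of secants.
Kuznetsov and Pardo \cite{KuzPar2013} gave another derivation, through the Lamperti
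transformation and exponential functionals. It also relies on the double gamma function and
its asymptotics. Hackmann and Kuznetsov \cite{HacKuz2013} combined the remainder estimate of
\cite{HubKuz2011} with a different result on trigonometric products, and showed that
suitably chosen partial sums converge for every irrational $\alpha$.

The purpose of this paper is to prove the theorem without any of these tools, and without
the Mellin transform of $S_1$. The numbers $c_{m,n}$ are the coefficients of the
Wiener--Hopf factor at the origin. The logarithm of that factor has only one small
denominator in each term, so its series converges near the origin by comparison with a
geometric series, and exponentiation preserves this convergence. To pass to the law of $S_1$
we invert two Laplace transforms. Each inversion contributes one of the gamma functions in
\eqref{def_ab}.

We take two classical facts about $X$ from the literature. Let $\xi$ be an exponential
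random variable with mean one, independent of $X$, and define the Wiener--Hopf factor by
\begin{equation}\label{def_phi}
\phi(z)=\e\big[e^{-zS_{\xi}}\big]=\e\big[\exp(-z\,\xi^{1/\alpha}S_1)\big],\qquad z>0 .
\end{equation}
The first fact is Spitzer's identity, which holds for every L\'evy process (see
\cite[Chapter VI]{Bertoin}):
\begin{equation}\label{spitzer}
\ln\phi(z)=\int_0^\infty \frac{e^{-t}}{t}\,\e\big[e^{-zX_t}-1;\,X_t>0\big]\,\dd t .
\end{equation}
The second is the formula for the moments of a stable law (see
\cite[Theorem 2.6.3]{Zolotarev1986}):
\begin{equation}\label{moments}
\e\big[X_1^{s};\,X_1>0\big]=\frac{\sin(\pi\rho s)}{\sin(\pi s)}\,
\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)},\qquad 0<\re(s)<\min(1,\alpha).
\end{equation}

\section{Main Results}

The exceptional set of indices is the one used in \cite{Kuz2011} and \cite{HubKuz2011}.

\begin{definition}\label{def_L}
An irrational number $x$ belongs to $\mathcal L$ if, for some $b>1$, infinitely many pairs of
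integers $p$ and $q\ge1$ satisfy $|x-p/q|<b^{-q}$.
\end{definition}

The only arithmetic information that we need is the following bound. We write
$\langle y\rangle$ for the distance from $y$ to $\zz$.

\begin{proposition}\label{prop_sin}
If $\alpha\notin\mathcal L\cup\qq$, then there exists $B>1$ such that
\begin{equation}\label{sin_bound}
|\sin(\pi k\alpha)|\ge B^{-k}\quad\textnormal{and}\quad|\sin(\pi k/\alpha)|\ge B^{-k}
\qquad\textnormal{for all integers } k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
Taking $b=2$ in Definition \ref{def_L} gives $\langle q\alpha\rangle\ge2^{-q}$ for all large
$q$. Since $\alpha$ is irrational, there is $c>0$ such that
$\langle q\alpha\rangle\ge c\,2^{-q}$ for all $q\ge1$. If $q$ is the integer nearest to
$k/\alpha$, then $1\le q\le k/\alpha+1$, and hence
$\langle k/\alpha\rangle=|k-q\alpha|/\alpha\ge c\,2^{-k/\alpha-1}/\alpha$. Both claims now
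follow from $|\sin(\pi y)|\ge\langle y\rangle$.
\end{proof}

\begin{theorem}[Hubalek and Kuznetsov \cite{HubKuz2011}]\label{thm_main}
Let $\alpha\notin\mathcal L\cup\qq$. For every $x>0$,
\begin{equation}\label{main}
p(x)=
\begin{cases}
\displaystyle x^{-1-\alpha}\sum_{n\ge0}\sum_{m\ge0}b_{m,n+1}\,x^{-m-\alpha n}
&\textnormal{if }\alpha\in(0,1),\\[3ex]
\displaystyle x^{\alpha\rho-1}\sum_{n\ge0}\sum_{m\ge0}a_{m,n}\,x^{m+\alpha n}
&\textnormal{if }\alpha\in(1,2),
\end{cases}
\end{equation}
and the double series converges absolutely.
\end{theorem}

The proof uses three lemmas. The first is the classical $q$-binomial theorem with
$q=e^{2\ii\eta}$, written in exponential form and proved in the usual way. The idea of using
an identity of this kind when $|q|=1$, in order to trade products of sines for single sines,
goes back to Hardy and Littlewood \cite{HarLit1946}; see also \cite{Driver1991}.

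\begin{lemma}\label{lemma_binomial}
Let $\theta,\eta\in\rr$ and $B>1$, and suppose that $|\sin(k\eta)|\ge B^{-k}$ for all
$k\ge1$. Then for $|w|<1/B$
\begin{equation}\label{binomial}
\exp\Bigg(\sum_{k\ge1}\frac{\sin(k\theta)}{k\sin(k\eta)}\,w^k\Bigg)
=\sum_{m\ge0}w^m\prod_{j=1}^m\frac{\sin(\theta+(j-1)\eta)}{\sin(j\eta)},
\end{equation}
and both series converge absolutely.
\end{lemma}

\begin{proof}
The series on the left is dominated by $\sum(B|w|)^k$. The left-hand side $E(w)$ is
therefore analytic in the disc $|w|<1/B$, and its Taylor series $\sum E_mw^m$ converges
absolutely there. We have
\[
\frac{E(e^{\ii\eta}w)}{E(e^{-\ii\eta}w)}
=\exp\Bigg(\sum_{k\ge1}\frac{2\ii\sin(k\theta)}{k}\,w^k\Bigg)
=\frac{1-e^{-\ii\theta}w}{1-e^{\ii\theta}w}.
\]
Clearing denominators and comparing the coefficients of $w^m$ gives
$E_m\sin(m\eta)=E_{m-1}\sin(\theta+(m-1)\eta)$. Since $E_0=1$, this proves \eqref{binomial}.
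\end{proof}

The second lemma expands the Wiener--Hopf factor. The series \eqref{log_series} in its proof
is due to Graczyk and Jakubowski \cite{GraJak2011} and to Kuznetsov \cite{Kuz2011}, and an
asymptotic version appears in \cite{Bingham1973}. Identity \eqref{reflection} is also known,
see \cite{GraJak2011}. We prove both by a residue computation similar to one in
\cite[Section 2]{Kuz2011}. For the connection between $\phi$ and $q$-series we refer to
\cite{Kuz2011} and \cite{Kuz2013}.

\begin{lemma}\label{lemma_phi}
For all $z>0$,
\begin{equation}\label{reflection}
\phi(1/z)=z^{\alpha\rho}\phi(z).
\end{equation}
If \eqref{sin_bound} holds, then for all sufficiently small $z>0$
\begin{equation}\label{phi_series}
\phi(z)=\sum_{m,n\ge0}c_{m,n}\,z^{m+\alpha n},
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,\min(1,\alpha))$ and let $\re(s)=\sigma$. For $y>0$ we have
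$\int_0^\infty(e^{-zy}-1)z^{-s-1}\dd z=\Gamma(-s)y^s$. Using this together with
\eqref{spitzer}, scaling, Fubini's theorem and \eqref{moments}, we obtain
\[
\int_0^\infty\ln\phi(z)\,z^{-s-1}\dd z
=\Gamma(-s)\,\Gamma(s/\alpha)\,\e\big[X_1^s;\,X_1>0\big]=-K(s),
\]
where all integrals converge absolutely and
\[
K(s)=\frac{\pi\sin(\pi\rho s)}{s\,\sin(\pi s)\sin(\pi s/\alpha)} .
\]
The poles of $K$ lie in $P=\zz\cup\alpha\zz$. The function $|\sin(\pi s)|e^{-\pi|\im(s)|}$ is
at most one, and it is bounded away from zero when $s$ keeps a fixed positive distance from
$\zz$. As $\rho<1$, it follows that for each $\delta>0$
\begin{equation}\label{K_bound}
|K(s)|\le C_\delta\,e^{-\pi|\im(s)|/\alpha}\qquad
\textnormal{whenever } \operatorname{dist}(s,P)\ge\delta .
\end{equation}
This bound justifies the Mellin inversion
\begin{equation}\label{log_integral}
\ln\phi(z)=-\frac1{2\pi\ii}\int_{\sigma+\ii\rr}K(s)z^s\,\dd s,\qquad z>0,
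\end{equation}
as well as the two shifts of the contour below.

Since $K$ is even, $\ln\phi(1/z)$ is given by the right-hand side of \eqref{log_integral}
with $\sigma$ replaced by $-\sigma$. Thus $\ln\phi(1/z)-\ln\phi(z)$ is the residue of
$K(s)z^s$ at $s=0$. Near this point $K(s)=\alpha\rho s^{-2}+O(1)$, so the residue equals
$\alpha\rho\ln z$. This proves \eqref{reflection}.

Now assume \eqref{sin_bound} and let $\max(z,z^\alpha)<1/B$. For an integer $N\ge1$, the
points of $P$ cut $[N,N+1]$ into at most $2+1/\alpha$ intervals. Let $\sigma_N$ be the
midpoint of a longest one, so that $\operatorname{dist}(\sigma_N,P)\ge\alpha/(4\alpha+2)$.
We move the contour in \eqref{log_integral} to $\sigma_N+\ii\rr$. By \eqref{K_bound} the new
integral is $O(z^N)$, which tends to zero as $N\to\infty$. Since $\alpha$ is irrational, the
poles at $s=k$ and $s=\alpha k$, $k\ge1$, are at most simple. Adding their residues gives
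\begin{equation}\label{log_series}
\ln\phi(z)=\sum_{k\ge1}\frac{\sin(\pi\rho k)}{k\sin(\pi k/\alpha)}\,(-z)^k
+\sum_{k\ge1}\frac{\sin(\pi\alpha\rho k)}{k\sin(\pi\alpha k)}\,(-z^\alpha)^k,
\end{equation}
where both series converge absolutely by \eqref{sin_bound}. Apply Lemma
\ref{lemma_binomial} with $(\theta,\eta,w)=(\pi\rho,\pi/\alpha,-z)$ and with
$(\theta,\eta,w)=(\pi\alpha\rho,\pi\alpha,-z^\alpha)$. The product of the two resulting
absolutely convergent series is \eqref{phi_series}.
\end{proof}

The third lemma takes the place of the remainder estimates in \cite{HubKuz2011}. It makes no
reference to stable processes or to arithmetic. The prototype of such a term-by-term
inversion is the series for the one-sided stable density, see \cite{Pollard1946}. We justify
the inversion by the classical real-variable formula of \cite[Section XIII.4]{Feller}, whose
derivation is included below. When applied to a power function, this formula becomes Gauss's
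product for the gamma function.

\begin{lemma}\label{lemma_inversion}
Let $\beta>1$, and let $Y\ge0$ be a random variable independent of $\xi$. Let $(d_j,r_j)$ be
a countable family of pairs with $d_j\in\rr$ and $r_j\ge0$. Suppose that for some $w_0>0$ we
have $\sum_j|d_j|w_0^{r_j}<\infty$ and
\begin{equation}\label{hypothesis}
\e\big[\exp(-w\,\xi^\beta Y)\big]=\sum_jd_j\,w^{r_j},\qquad 0<w\le w_0 .
\end{equation}
Then for all $y>0$
\begin{equation}\label{cdf}
\p(Y\le y)=\sum_j\frac{d_j\,y^{-r_j}}{\Gamma(1+\beta r_j)\,\Gamma(1-r_j)} .
\end{equation}
This series and its term-by-term derivative converge absolutely and locally uniformly on
$(0,\infty)$.
\end{lemma}

\begin{proof}
Put $h_j=d_j/\Gamma(1+\beta r_j)$. Since $\beta>1$ and
$\ln\Gamma(1+\beta r)\sim\beta r\ln r$ as $r\to\infty$, for each $R>0$ the ratio
$R^r(1+r)^r/\Gamma(1+\beta r)$ is at most a constant multiple of $w_0^r$ on $[0,\infty)$.
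Hence
\begin{equation}\label{majorant}
\sum_j|h_j|\,R^{r_j}(1+r_j)^{r_j}<\infty\qquad\textnormal{for every } R>0 .
\end{equation}

We first identify the Laplace transform $L(\lambda)=\e[e^{-\lambda Y}]$. By
\eqref{majorant}, the series $H(\lambda)=\sum_jh_j\lambda^{r_j}$ converges locally uniformly
in $\re(\lambda)>0$, so it is analytic there and can be differentiated term by term. For
$0<w\le w_0$, Fubini's theorem and \eqref{hypothesis} give
\[
\int_0^\infty e^{-t}H(wt^\beta)\,\dd t=\sum_jd_jw^{r_j}
=\int_0^\infty e^{-t}L(wt^\beta)\,\dd t,
\]
with absolutely convergent integrals. Substituting $w=v^{-\beta}$ and $t=vu$, we see that the
continuous functions $H(u^\beta)$ and $L(u^\beta)$ have the same Laplace transform at all
large $v$. Therefore $L=H$ on $(0,\infty)$.

Next we invert $L$. Fix $y>0$ and an integer $N\ge1$, and set $\lambda=N/y$. Induction on
$N$ shows that $\sum_{k=0}^N(-1)^k\binom rk=\prod_{k=1}^N(1-r/k)$, and so
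\begin{equation}\label{poisson}
\e\Bigg[\sum_{k=0}^Ne^{-\lambda Y}\frac{(\lambda Y)^k}{k!}\Bigg]
=\sum_{k=0}^N\frac{(-\lambda)^k}{k!}L^{(k)}(\lambda)
=\sum_jh_j\,y^{-r_j}g_N(r_j),
\end{equation}
where
\[
g_N(r)=N^r\prod_{k=1}^N\Big(1-\frac rk\Big).
\]
Let $N\to\infty$. The sum under the expectation is the probability that a Poisson variable
with mean $NY/y$ does not exceed $N$. By the law of large numbers it tends to $1$ if $Y<y$
and to $0$ if $Y>y$. The left-hand side of \eqref{poisson} thus tends to $\p(Y\le y)$,
provided that $\p(Y=y)=0$.

On the right-hand side, $g_N(r)\to1/\Gamma(1-r)$ by Gauss's formula. To dominate this
convergence, let $r\ge0$ and $l=\min(N,\lfloor r\rfloor)$. For $k\le l$ we have
$|1-r/k|\le r/k$, and for $l<k\le N$ we have $0<1-r/k\le e^{-r/k}\le(k/(k+1))^r$.
Consequently
\begin{equation}\label{g_bound}
|g_N(r)|\le N^r\,\frac{r^l}{l!}\,\Big(\frac{l+1}{N+1}\Big)^r\le e^r(1+r)^r .
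\end{equation}
By \eqref{majorant} with $R=e/y$ and dominated convergence, \eqref{cdf} holds whenever
$\p(Y=y)=0$.

The limit $1/\Gamma(1-r)$ also satisfies the bound \eqref{g_bound}, and differentiation
multiplies the $j$-th term of \eqref{cdf} by $-r_j/y$, where $r_j\le2^{r_j}$. The last
assertion of the lemma therefore follows from \eqref{majorant}. In particular the right-hand
side of \eqref{cdf} is continuous. The left-hand side is right-continuous and the two agree
outside a countable set, so \eqref{cdf} holds for all $y>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_sin} and Lemma \ref{lemma_phi}, the expansion \eqref{phi_series}
holds.

Suppose that $\alpha\in(0,1)$. By \eqref{def_phi} and \eqref{phi_series}, Lemma
\ref{lemma_inversion} applies with $Y=S_1$ and $\beta=1/\alpha$. It gives
\[
\p(S_1\le x)=\sum_{m,n\ge0}
\frac{c_{m,n}\,x^{-m-\alpha n}}{\Gamma\left(1+n+\frac m\alpha\right)\Gamma(1-m-\alpha n)},
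\qquad x>0 .
\]
Differentiating term by term, we find that $p(x)=\sum_{m,n\ge0}b_{m,n}x^{-1-m-\alpha n}$,
with absolute convergence. Since $1/\Gamma(-m)=0$, we have $b_{m,0}=0$, and this is the
first formula in \eqref{main}.

Suppose that $\alpha\in(1,2)$. By \eqref{reflection},
$\p(S_1=0)=\lim_{z\to0^+}\phi(1/z)=0$, so we may define $Y=S_1^{-\alpha}$. Let $\xi'$ be a
copy of $\xi$, independent of $(X,\xi)$. Conditioning on $(\xi',S_1)$ in the first equality
and on $(\xi,S_1)$ in the last, we obtain
\[
\phi(1/z)=\p\big((\xi')^{1/\alpha}S_1<z\xi\big)=\p\big(\xi'<z^\alpha\xi^\alpha Y\big)
=1-\e\big[\exp(-z^\alpha\xi^\alpha Y)\big].
\]
Put $w=z^\alpha$. By \eqref{reflection} and \eqref{phi_series}, for all small $w>0$
\[
\e\big[\exp(-w\,\xi^\alpha Y)\big]=1-\sum_{m,n\ge0}c_{m,n}\,w^{\rho+n+m/\alpha}.
\]
We apply Lemma \ref{lemma_inversion} with $\beta=\alpha$ and $y=x^{-\alpha}$, treating the
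constant $1$ as a term with exponent zero. The result is
\[
\p(S_1<x)=1-\p(Y\le x^{-\alpha})=\sum_{m,n\ge0}
\frac{c_{m,n}\,x^{\alpha\rho+m+\alpha n}}
{\Gamma(1+\alpha\rho+m+\alpha n)\,\Gamma\left(1-\rho-n-\frac m\alpha\right)},\qquad x>0 .
\]
Term-by-term differentiation gives the second formula in \eqref{main}, again with absolute
convergence.
\end{proof}

We end with a comment on the indices that Theorem \ref{thm_main} leaves out. The hypothesis
on $\alpha$ entered only through \eqref{sin_bound}, and the size of $B$ played no role. The
proof of Proposition \ref{prop_sin} gives \eqref{sin_bound} as soon as
$\langle q\alpha\rangle\ge b^{-q}$ for {\it some} $b>1$ and all $q\ge1$. The argument
therefore also covers part of $\mathcal L$, namely the numbers whose rational approximations
are exponentially good but no better. Some arithmetic condition is necessary. For rational
$\alpha$ the coefficients \eqref{def_c} are in general undefined, and Kuznetsov
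\cite[Theorem 2]{Kuz2013} has constructed a dense subset of $\mathcal L$ on which absolute
convergence fails for almost all $\rho$. For such irrational indices $p(x)$ is still the
limit of the special partial sums found in \cite{HacKuz2013}, a result which we do not
reprove here.

\end{document}
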